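\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\def\O{\mathcal{O}}
\def\eps{\varepsilon}
\def\sg{\varsigma}
\def\oH{\overline{H}}
\def\oS{\overline{S}}
\def\oV{\overline{V}}
\def\oA{\overline{A}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Stochastic homogenization of traffic flow on a junction without comparison principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study second order car-following models with independent random drivers, on a road made of two different parts joined by a perturbation zone. These models have no comparison principle, and a positive proportion of the drivers may be unstable, that is, may amplify the oscillations of the vehicle ahead. We prove that if the mean equilibrium spacing is convex and the population is stable on average, then the rescaled traffic converges for all times, with exponentially small probability of error, to the solution of a deterministic Hamilton-Jacobi equation with an explicit flux limiter. For the optimal velocity model with a safety rule, it is enough that the root mean square of the relaxation times lies below the classical stability threshold, and this threshold cannot be raised. In the proof, the comparison principle is replaced by a weighted energy which behaves as a supermartingale along the line of vehicles.
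\end{abstract}

\section{General Introduction}

This paper deals with the derivation of macroscopic traffic models on a junction from the motion of individual drivers chosen at random. Its starting point is the work of Forcadel, Fayad and Ibrahim \cite{FFI}, a stochastic counterpart of \cite{GIM}. They homogenize a convex Hamilton-Jacobi equation in which two random media are joined by a perturbation zone of radius $\eps^{-1/2}$, and they obtain a flux-limited equation in the sense of Imbert and Monneau \cite{IM}. The question behind their work is whether this equation really describes a population of different drivers going through a slowdown.

For first order models, where the speed is a function of the distance to the vehicle ahead, much is known. We refer to \cite{DR} for identical drivers, to \cite{FSZ1,ACC} for junction conditions, and to the papers of Cardaliaguet and Forcadel \cite{CF1,CF2} for random drivers on a road and at a bifurcation. Real drivers, however, need some time $\tau$ to adapt their speed. The standard description of this fact is the optimal velocity model of Bando et al.\ \cite{Bando}. It has been homogenized in \cite{FS} for periodically distributed drivers and in \cite{FSZ2} with a local perturbation. These two results require every driver to satisfy $4L\tau\le 1$, where $L$ is the Lipschitz constant of the optimal velocity function, because the system then preserves order after a change of unknowns.

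This restriction leaves out the phenomenon for which the model was introduced. When $2L\tau>1$, a driver can amplify the oscillations of the vehicle ahead, and a population of such drivers produces stop-and-go waves. Experiments \cite{Stern} and linear stability analysis \cite{Holland,HPX} indicate that stable drivers can compensate for unstable ones. They do not say what happens for large data, after shocks have formed, or at a junction. Randomness adds a difficulty, since an independent sequence of drivers contains arbitrarily long groups of unstable ones, in which small oscillations grow exponentially.

We prove that the flux-limited equation remains valid as soon as the population is stable \emph{on average}. For the optimal velocity model, completed by a rule which prevents collisions, a sufficient condition is
$$4L^2\,\E[\tau^2]<1 .$$
To our knowledge, this is the first homogenization result for random drivers, and the first derivation of a flux limiter from a second order car-following model, which does not rest on order preservation. The result has limits. As in \cite{FFI}, we make a convexity assumption, and the perturbation zone must be long compared with a vehicle (its radius may go to infinity arbitrarily slowly). We show that the constant $4$ is optimal, but we do not claim that the condition is necessary for each population.

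The proof has two ingredients. First, a driver is independent of the trajectory that he follows. The energy created by the unstable drivers can therefore be balanced, in conditional expectation, against the energy dissipated by the stable ones. Second, we weight this energy by the exponential of the distance to a test function, which turns the energy inequality into a maximum principle valid with high probability. That one convex entropy selects the viscosity solution of a convex equation is due to Panov \cite{Panov} and to De Lellis, Otto and Westdickenberg \cite{DOW}. The latter test the entropy inequality with a function of the distance to the test function, and our weight is a microscopic and probabilistic version of their idea. We also borrow storage functions from Willems \cite{Willems} and perturbed test functions from Evans \cite{Evans}. A notion of string stability in expectation appears, for random communication delays, in \cite{AJPM}.

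\section{Assumptions and main results}

The vehicles are labelled by $n\in\Z$, and vehicle $n$ follows vehicle $n-1$. We write $x_n(t)$ for its position, $v_n=\dot x_n$ for its speed and $h_n=x_{n-1}-x_n$ for its spacing. The maximal speed is normalized to $1$. Each driver has a random type $Z_n$, and $\F_n=\sigma(Z_k,\ k\le n)$. The perturbation zone is $[-W,W]$, with $W\ge1$, and we set $y_n=x_n/W$. The trajectories and $W$ depend on a small parameter $\eps$. The law of the types, the functions $S$ and $\Gamma$ and the constants below do not.

\begin{enumerate}[font=\bfseries,label=(H\arabic*)]
\item \underline{Independence}: The $Z_n$ are independent and identically distributed, and the trajectory $x_n(\cdot)$ is $\F_n$-measurable.

\item \underline{Equilibrium spacing}: A driver of type $z$ moving steadily at speed $c\in[0,1]$ near the point $Wy$ keeps a spacing $S(c,y,z)$. The function $S$ is measurable, $K$-Lipschitz in $(c,y)$, and for some $h_0,L>0$,
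$$S(0,y,z)=h_0,\qquad S(c',y,z)-S(c,y,z)\ge (c'-c)/L\quad\text{for }c'\ge c .$$
The optimal velocity $V(\cdot,y,z)$ is the inverse of $S(\cdot,y,z)$, extended by $0$ on the left and by $1$ on the right.

\item \underline{Left and right roads}: $S(c,y,z)=S(c,-1,z)$ for $y\le-1$, and $S(c,y,z)=S(c,1,z)$ for $y\ge1$.

\item \underline{Convexity}: The mean spacing $\oS(c,y)=\E[S(c,y,Z_0)]$ is convex in $c$.

\item \underline{Bounds}: Each $v_n$ is $K$-Lipschitz, $0\le v_n\le1$ and $h_0\le h_n\le K$.

\item \underline{Stability on average}: Set
$$w_n=V(h_n,y_n,Z_n),\qquad P_n=\int_{h_0}^{h_n}V(k,y_n,Z_n)\,dk,$$
and measure the distance to equilibrium by
$$D_n=|v_{n-1}-v_n|+|w_n-v_n|+|\dot v_n| .$$
There exist $\beta,\delta>0$, a bounded measurable function $\Gamma\ge0$ with $\E[\Gamma(Z_0)]\le\beta$, and Lipschitz functions $\sigma_n(t)$, such that for a.e.\ $t$ we have $|\sigma_n|\le KD_n$ and
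\begin{equation}\label{diss}
v_n^2+\beta\dot v_n^2+\frac{d}{dt}(2P_n+\sigma_n)\le v_{n-1}^2+\Gamma(Z_n)\,\dot v_{n-1}^2-\delta D_n^2+\frac KW .
\end{equation}
\end{enumerate}

We describe the traffic by the rescaled counting function $u^\eps$, defined by
\begin{equation}\label{ueps}
u^\eps\big(t,\eps x_n(t/\eps)\big)=\eps n\qquad(t\ge0,\ n\in\Z)
\end{equation}
and by affine interpolation in $x$ between consecutive vehicles.

\begin{enumerate}[font=\bfseries,label=(H\arabic*),start=7]
\item \underline{Scaling and initial data}: As $\eps\to0$, we have $W\to\infty$ and $\eps W\to0$. The initial positions are deterministic, and $u^\eps(0,\cdot)$ converges locally uniformly to a function $u_0$.
\end{enumerate}
We denote these seven assumptions by {\bf(H)}.

\begin{rem}
Inequality \eqref{diss} compares the energy $v^2+\beta\dot v^2$ of a vehicle with that of its leader. A driver with $\Gamma(Z_n)>\beta$ may increase this energy, and only the mean of $\Gamma$ is constrained. The choice $W=\eps^{-1/2}$ in {\bf(H7)} corresponds to the scaling of \cite{FFI}.
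\end{rem}

Our main example is the optimal velocity model, with an optional relative velocity term \cite{JWZ} and a safety rule in the spirit of \cite{Gipps}:
\begin{equation}\label{OV}
\left\{
\begin{aligned}
&\dot v_n=\frac{V(h_n,x_n/W,Z_n)-v_n}{\tau_n}+\nu_n(v_{n-1}-v_n)-r_n,\\
&v_n\le L(h_n-h_0),\qquad r_n\ge0,\qquad r_n=0\ \text{ when }\ v_n<L(h_n-h_0).
\end{aligned}\right.
\end{equation}
Here $\tau_n=\tau(Z_n)$ takes values in a compact subset of $(0,\infty)$, and $\nu_n=\nu(Z_n)\in[0,L/2]$. The term $r_n$ is an emergency braking, which acts only when the time gap to the vehicle ahead falls to $1/L$. The initial data are deterministic, the spacings $h_n(0)\ge h_0$ are bounded uniformly in $n$ and $\eps$, and $0\le v_n(0)\le\min\{1,L(h_n(0)-h_0)\}$.

\subsection{Main result}

Let $\oV(\cdot,y)$ be the inverse of $\oS(\cdot,y)$, extended by $1$ on the right. It is concave on $[h_0,\infty)$ and satisfies $\oV(h,y)\le L(h-h_0)$. Hence
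$$
\oH(p,y)=\begin{cases}
-L(1+h_0p)& \text{if } p<-1/h_0,\\
p\,\oV(-1/p,y)&\text{if } -1/h_0\le p<0,\\
p&\text{if } p\ge0
\end{cases}
$$
is continuous, and is convex and coercive in $p$. The number $-\oH(-\rho,y)$ is the equilibrium flux at density $\rho$. We define
$$\oH_L=\oH(\cdot,-1),\qquad \oH_R=\oH(\cdot,1),\qquad \oA=\max_{y}\min_{p}\oH(p,y),$$
together with $\oH_L^+(p)=\min_{p'\ge p}\oH_L(p')$, $\oH_R^-(p)=\min_{p'\le p}\oH_R(p')$ and
$$F(p_L,p_R)=\max\big\{\oA,\ \oH_L^+(p_L),\ \oH_R^-(p_R)\big\}.$$
The limit problem is
\begin{equation}\label{limit}
\left\{
\begin{aligned}
&u_t+\oH_L(u_x)=0, && t>0,\ x<0,\\
&u_t+\oH_R(u_x)=0, && t>0,\ x>0,\\
&u_t+F\big(u_x(t,0^-),u_x(t,0^+)\big)=0, && t>0,\ x=0,\\
&u(0,x)=u_0(x), && x\in\R .
\end{aligned}\right.
\end{equation}
It is understood in the flux-limited viscosity sense. Test functions are continuous and $C^1$ on each of the half-planes $\{x\le0\}$ and $\{x\ge0\}$, and at $x=0$ only the third line is tested. By \cite{IM}, for convex coercive hamiltonians and a Lipschitz initial datum, \eqref{limit} has a unique continuous solution with at most linear growth in $x$ on bounded time intervals. We call it $u$.

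\begin{thm}[Stochastic homogenization result]\label{main}
Assume {\bf(H)}. For all $T,\gamma>0$ there exists $\kappa>0$ such that, for $\eps$ small enough,
\begin{equation}\label{LD}
\P\Big(\sup_{[0,T]\times[-T,T]}|u^\eps-u|\ge\gamma\Big)\le e^{-\kappa/\eps}.
\end{equation}
In particular, along $\eps=1/k$, $u^\eps$ converges to $u$ locally uniformly, almost surely. Moreover, most vehicles are close to equilibrium most of the time:
\begin{equation}\label{noosc}
\eps^2\,\E\sum_{|n|\le T/\eps}\int_0^{T/\eps}D_n^2\,dt\le C_T\Big(\eps+\frac1W\Big).
\end{equation}
\end{thm}

\begin{thm}[The optimal velocity model]\label{mainOV}
Consider \eqref{OV} with independent and identically distributed types, and assume {\bf(H2)}--{\bf(H4)} and {\bf(H7)}. Suppose that
\begin{equation}\label{crit}
\E\left[\frac{\tau_0^2}{1+2\tau_0\nu_0-\beta L^2}\right]<\beta\qquad\text{for some }\beta\in(0,L^{-2}).
\end{equation}
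Then {\bf(H)} holds, and so do the conclusions of Theorem \ref{main}. Condition \eqref{crit} is satisfied, with $\beta=1/(2L^2)$, as soon as
\begin{equation}\label{rms}
4L^2\,\E[\tau_0^2]<1 .
\end{equation}
\end{thm}

\begin{rem}
Take $\nu=0$ and linearize \eqref{OV} on a uniform road, at an equilibrium where the safety rule is inactive. A driver multiplies an oscillation of frequency $\omega$ by $V'/(V'-\tau\omega^2+i\omega)$. This factor has modulus larger than $1$ for small $\omega\neq0$ exactly when $2\tau V'>1$. Condition \eqref{rms} allows any proportion less than one of such drivers, provided the others react fast enough and the instability is mild. It holds for instance if half of the drivers have $L\tau=0.65$ and the others have $L\tau=0.25$. It also allows drivers with an arbitrarily large $\tau$, if they are rare. For identical drivers, \eqref{crit} reduces to the linear stability condition $2\tau(L-\nu)<1$.
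\end{rem}

\subsection{Organization of the paper}

Section \ref{micro} contains the proof of Theorem \ref{mainOV}. It also treats drivers who obey other laws, and gives a counter example above the threshold. In Section \ref{MP} we prove the maximum principle in probability, which is the core of the paper. Section \ref{conv} is devoted to the proof of Theorem \ref{main}.

\section{Properties of the microscopic model}\label{micro}

\subsection{Proof of Theorem \ref{mainOV}}

We have to check {\bf(H1)}, {\bf(H5)} and {\bf(H6)}, possibly with a larger constant $K$. This is done in the next two lemmas.

\begin{lem}[Existence and bounds]
System \eqref{OV} has a unique solution with speeds in $[0,1]$. It satisfies {\bf(H1)} and {\bf(H5)}.
\end{lem}

\begin{proof}
Let $\hat v=\min\{v^+,1\}$. Given a bounded sequence $(v_n)$ of continuous functions on $[0,T]$, set $x_n=x_n(0)+\int_0^t\hat v_n$, define $h_n$ and $w_n$ accordingly, and let
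$$\zeta_n(t)=v_n(0)+\int_0^t\Big(\frac{w_n-v_n}{\tau_n}+\nu_n(\hat v_{n-1}-v_n)\Big)ds .$$
By Skorokhod's reflection formula, the truncated version of \eqref{OV} reads
$$v_n(t)=\zeta_n(t)-\sup_{s\le t}\big(\zeta_n(s)-L(h_n(s)-h_0)\big)^+ .$$
For two sequences $v,v'$, the right-hand sides differ by at most $C\int_0^t\sup_k|v_k-v_k'|\,ds$. Picard iteration thus gives a unique solution. The $n$-th component of each iterate involves only the types of index at most $n$, which gives {\bf(H1)}. The formula also shows that $v_n$ is locally Lipschitz, and that $r_n$ is the derivative of the supremum.

We have $\dot v_n\le0$ when $v_n>1$, so $v_n\le1$. Since $\dot h_n\ge-\hat v_n\ge-L(h_n-h_0)^+$, we have $h_n\ge h_0$. If $v_n<0$, then $r_n=0$ and $\dot v_n>0$, so $v_n\ge0$. The truncation is therefore inactive. Almost everywhere, either $r_n=0$ or $\dot v_n=L\dot h_n$, so $\dot v_n$ is uniformly bounded. Finally, if $h_n>h_0+K$, with $K$ as in {\bf(H2)}, then $w_n=1$ and $r_n=0$, and
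$$\frac d{dt}\big((1+\tau_n\nu_n)h_n-\tau_nv_n\big)=v_{n-1}-1\le0 .$$
This yields $h_n\le\max\{h_n(0),h_0+K\}+\tau_n$.
\end{proof}

\begin{lem}[Energy inequality]\label{energy}
If \eqref{crit} holds, then {\bf(H6)} is satisfied, with $\E[\Gamma(Z_0)]<\beta$.
\end{lem}

\begin{proof}
We drop the index $n$, write $v_-=v_{n-1}$, and set $a=(w-v)/\tau$. All identities hold for a.e.\ $t$. On the contact set $\{v=L(h-h_0)\}$ we have $a\le0$, because $w\le L(h-h_0)$. There we also have $L\dot h=\dot v\le a+\nu\dot h$. Hence
\begin{equation}\label{contact}
(L-\nu)\dot h\le a\le0\qquad\text{on the contact set.}
\end{equation}
In particular $r\dot h\le0$ everywhere.

\medskip\noindent{\bf Step 1: the speed.} We have $\dot P=w\dot h+O(1/W)$ and
$$\tau\ddot h=\tau\dot v_--w+v-\tau\nu\dot h+\tau r .$$
Since $v^2+2v\dot h=v_-^2-\dot h^2$, it follows that
\begin{equation}\label{E1}
v^2+\frac d{dt}\big(2P+\tau\dot h^2\big)\le v_-^2-(1+2\tau\nu)\dot h^2+2\tau\dot v_-\dot h+\frac CW .
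\end{equation}

\noindent{\bf Step 2: the acceleration.} The function $V$ is nondecreasing and $L$-Lipschitz in $h$, and Lipschitz in $y$. So $\tau\dot a=\ell\dot h-\dot v+O(1/W)$ for some $\ell=\ell(t)\in[0,L]$. Let $\mu=L/(L-\nu)$. Then
$$\dot v^2+\frac d{dt}(\mu\tau a^2)=I+O(1/W),\qquad I:=\dot v^2+2\mu a(\ell\dot h-\dot v).$$
We claim that, for every $s\in(0,1/2]$,
\begin{equation}\label{E2}
I\le(1+2s)L^2\dot h^2-sa^2 .
\end{equation}
On the contact set, $I=L^2\dot h^2-2\mu(L-\ell)a\dot h$. By \eqref{contact}, $a\dot h\ge0$ and $|a|\le L|\dot h|$, which gives \eqref{E2}. Elsewhere $\dot v=a+\nu\dot h$, and
$$I=\Big(\nu^2+\frac{k^2}{m}\Big)\dot h^2-m\Big(a-\frac km\dot h\Big)^2,\qquad m=\frac{L+\nu}{L-\nu},\quad k=\nu+\mu(\ell-\nu).$$
Since $\nu\le L/2$, we have $|k|\le L+\nu$. Thus $\nu^2+k^2/m\le L^2$, $|k/m|\le L$ and $m\ge1$. Now \eqref{E2} follows from $a^2\le2(a-\frac km\dot h)^2+2L^2\dot h^2$.

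\medskip\noindent{\bf Step 3: conclusion.} By \eqref{crit}, for $s>0$ small enough the function
$$\Gamma=\frac{\tau^2}{1+2\tau\nu-\beta L^2-3s}$$
is positive and bounded, with mean less than $\beta$. We add \eqref{E1} and $\beta$ times the estimate of Step 2, and we use $2\tau\dot v_-\dot h\le\Gamma\dot v_-^2+\tau^2\dot h^2/\Gamma$. With $\sigma=\tau\dot h^2+\beta\mu\tau a^2$, and since $\beta L^2<1$, we get
$$v^2+\beta\dot v^2+\frac d{dt}(2P+\sigma)\le v_-^2+\Gamma\dot v_-^2-s\dot h^2-\beta sa^2+\frac CW .$$
As $|\dot v|\le|a|+L|\dot h|$, the bounded quantities $D$ and $|a|+|\dot h|$ are comparable. This gives \eqref{diss} and $|\sigma|\le CD$.
\end{proof}

\subsection{Other driving laws}

Inequality \eqref{diss} holds with \emph{some} finite $\Gamma$ for any driver whose distance to equilibrium is controlled by the acceleration of the leader. The form of the driving law plays no role.

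\begin{prop}[Drivers with a finite gain]
Assume {\bf(H2)} and {\bf(H5)}. Suppose that, for vehicle $n$, there is a Lipschitz function $Y_n$ such that
$$|Y_n|\le KD_n,\qquad \dot Y_n\le-D_n^2+K\dot v_{n-1}^2+K/W .$$
Then, for any $\beta>0$, \eqref{diss} holds for this vehicle with $\Gamma=(2+\beta)K$, $\delta=1$ and a larger constant in place of $K$.
\end{prop}

\begin{proof}
We have $v_n^2-v_{n-1}^2+2w_n\dot h_n=2\dot h_n(w_n-v_n)-\dot h_n^2\le D_n^2$ and $\beta\dot v_n^2\le\beta D_n^2$. It suffices to take $\sigma_n=(2+\beta)Y_n$.
\end{proof}

The proof of Lemma \ref{energy} does not use the law obeyed by the leader, and it gives $\E[\Gamma]<\beta$. Therefore {\bf(H6)} still holds when a small positive proportion of the drivers of \eqref{OV} is replaced by drivers as in the proposition.

\subsection{A counter example}

The constant $4$ in \eqref{rms} cannot be replaced by a smaller one. This is a consequence of the Hopf bifurcation on a ring road studied in \cite{GSW}, whose computation we recall.

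\begin{prop}[Failure above the threshold]
Let $2L\tau>1$. There is a system \eqref{OV} with identical drivers, $\nu=0$ and no perturbation, which satisfies {\bf(H2)}--{\bf(H4)} and {\bf(H7)}, and for which $u^\eps$ does not converge to $u$.
\end{prop}

\begin{proof}
Let $V$ be a strictly concave quadratic function on an interval $[h_0,h_1]$, with $V(h_0)=0$, $V(h_1)=1$, $V'(h_0)=L$ and $0<V'(h_1)<1/(2\tau)$. The safety rule is inactive near any equilibrium with spacing $h\in(h_0,h_1)$. Solutions such that $x_{n+N}=x_n-Nh$ obey a finite dimensional system in the variables $(h_n,v_n)$. Its eigenvalues at equilibrium are $-1/\tau$ and the roots $\xi$ of
$$\tau\xi^2+\xi=V'(h)(e^{-ik}-1),\qquad k=2\pi j/N,\quad 1\le j\le N-1 .$$
There is a root on the imaginary axis if and only if $\tau V'(h)(1+\cos k)=1$. For $N$ large, this holds with $k=2\pi/N$ at some $h^*\in(h_0,h_1)$. At $h^*$ there is then exactly one pair $\pm i\omega$ of imaginary eigenvalues, and it is simple. It crosses the axis transversally, since $V''<0$ and
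$$\operatorname{Re}\frac{d\xi}{dV'}=\frac{\tau\omega^2}{V'(1+4\tau^2\omega^2)}>0 .$$
Hopf's theorem provides a small nonconstant periodic solution, for some $h$ near $h^*$. All its vehicles have the same mean speed $\bar v$, which is the average of $V(h_n(t))$ over $n$ and $t$. The spacings are not identically equal to $h$, so $\bar v<V(h)$ by strict concavity. For this solution $u^\eps\to(\bar vt-x)/h$, whereas $u=(V(h)t-x)/h$.
\end{proof}

\section{A maximum principle in probability}\label{MP}

From now on we assume {\bf(H)}. We compare the traffic with steady flows whose flux is strictly below, or strictly above, the equilibrium flux.

\begin{definition}[Strict profiles]
A strict profile consists of a sign $\sg\in\{+1,-1\}$, a number $\lambda\ge0$, a Lipschitz function $\rho:\R\to(0,\infty)$ which is constant near $-\infty$ and near $+\infty$, and a set $J$ equal to $\R$, $(-\infty,-1]$ or $[1,\infty)$, such that
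\begin{equation}\label{strict}
\sg\big(\lambda+\oH(-\rho(y),y)\big)<0\qquad\text{for all }y\in J .
\end{equation}
If $J\neq\R$, we require $\rho$ to be constant. We set $J^*=\R$, $(-\infty,0)$ or $(0,\infty)$ in the three respective cases.
\end{definition}

The goal of this section is the following result.

\begin{thm}[Maximum principle]\label{maxp}
For each strict profile there exists $\theta>0$ with the following property. Let $\psi\in C^1(\R^2)$ satisfy $|\psi_t|+|\psi_x|\le\theta^2$, and set
\begin{equation}\label{Psi}
\Psi(t,x)=\lambda t-\rho(-\infty)\,x\,\mathbf 1_{\{x<0\}}-\rho(+\infty)\,x\,\mathbf 1_{\{x>0\}}+\psi(t,x).
\end{equation}
Let $\O'\Subset\O\Subset(0,\infty)\times J^*$ be open rectangles, and let $\gamma>0$. Then, for $\eps$ small enough,
\begin{equation}\label{MPest}
\P\Big(\max_{\overline{\O'}}\sg(\Psi-u^\eps)>\max_{\overline\O\setminus\O'}\sg(\Psi-u^\eps)+\gamma\Big)\le\exp\Big(-\frac{\theta\gamma}{4\eps}\Big).
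\end{equation}
\end{thm}

We fix a strict profile until the end of the section.

\subsection{Choice of the multipliers}

The energy will involve a constant $\alpha>0$, a reference speed $c(y)\in[0,1)$ and a function $b(y)\ge0$. Let
$$q(v,c,y,z)=\int_c^v(s-c)\,\partial_sS(s,y,z)\,ds=(v-c)S(v,y,z)-\int_c^vS(s,y,z)\,ds .$$
For $v\in[0,1]$, and with $\rho,c,b$ evaluated at $y$, we define
\begin{align*}
\Lambda(v,y,z)&=\big(\rho S(v,y,z)-1\big)\big((v-c)^2+\alpha\big)+(\lambda-\rho v)\big(2q(v,c,y,z)+\alpha b\big),\\
\Xi(y)&=\rho\big((1-c)^2+\alpha\big)+2(\lambda-\rho)(1-c).
\end{align*}
The function $\Lambda$ is affine in $S$. Its mean $\overline\Lambda(v,y)=\E[\Lambda(v,y,Z_0)]$ is thus given by the same formula, with $\oS$ in place of $S$.

\begin{lem}[Existence of multipliers]\label{mult}
There exist $\alpha,\kappa_1>0$ and bounded Lipschitz functions $c$ and $b$ such that $\sg\Xi\le0$ on $\R$ and $\sg\overline\Lambda\le-\kappa_1$ on $[0,1]\times J$.
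\end{lem}

\begin{proof}
If $J\ne\R$, the data do not depend on $y\in J$, and the functions $c,b$ built below are constants, which we extend to $\R$. In all cases the data are constant in $y$ near $\pm\infty$, so that strict inequalities are uniform in $y$.

\medskip\noindent{\bf Case 1:} $\sg=+1$. Since $\lambda\ge0$, \eqref{strict} gives $\rho<1/h_0$ and $\lambda<\rho\oV(1/\rho,y)$. We take $c=\lambda/\rho$ and $b=0$. There is $\kappa_0>0$ such that $c\le1-\kappa_0$ and $\rho\oS(c,y)\le1-\kappa_0$ on $J$. Omitting $y$, we have
\begin{align*}
\overline\Lambda={}&\rho\,(v-c)\Big[2\int_c^v\oS(s)\,ds-(v-c)\big(\oS(v)+\oS(c)\big)\Big]\\
&+\big(\rho\oS(c)-1\big)\big((v-c)^2+\alpha\big)+\alpha\rho\big(\oS(v)-\oS(c)\big).
\end{align*}
The first term is nonpositive, because a convex function lies below its chords. The second is at most $-\kappa_0((v-c)^2+\alpha)$. The third is at most
$$\alpha\rho K|v-c|\le\tfrac12\sqrt\alpha\,\rho K\big((v-c)^2+\alpha\big).$$
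So $\overline\Lambda\le-\kappa_0\alpha/2$ for $\alpha$ small. Moreover $\Xi=\rho(\alpha-(1-c)^2)\le0$ if $\alpha\le\kappa_0^2$.

\medskip\noindent{\bf Case 2:} $\sg=-1$. Fix $y\in J$. If $\rho\oS(v,y)\le1$, then $\rho\le1/h_0$ and $v\le\oV(1/\rho,y)$, so $\rho v<\lambda$ by \eqref{strict}. Therefore
$$\min_{v\in[0,1]}\max\big\{\rho\oS(v,y)-1,\ \lambda-\rho v\big\}>0 .$$
Both functions are convex in $v$. By the minimax theorem, some convex combination of them is positive on $[0,1]$, and by continuity we may suppose that the first one has a positive weight. Hence there is $b\ge0$ such that
$$\rho\oS(v,y)-1+b(\lambda-\rho v)>0\qquad\text{for all }v\in[0,1].$$
This condition is open in $y$ and convex in $b$. A finite partition of unity gives a bounded Lipschitz function $b(y)$ for which the left-hand side is at least some $\kappa_0>0$ on $[0,1]\times J$. We take $c=0$. Then $\overline\Lambda\ge\alpha\kappa_0-C$, with $C$ independent of $\alpha$, and $\Xi=\rho(\alpha-1)+2\lambda$. We conclude by choosing $\alpha$ large.
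\end{proof}

\subsection{The weighted energy}

We fix $\alpha,c,b$ as in Lemma \ref{mult}. Let $\theta\in(0,1)$, let $\psi$ be as in Theorem \ref{maxp}, and assume that $1/W\le\theta^2$. The perturbed test function is
$$\Phi(t,x)=\lambda t-\int_0^x\rho(s/W)\,ds+\frac1\eps\psi(\eps t,\eps x).$$
With $c_n=c(y_n)$, we attach to vehicle $n$ the quantities
$$f_n(t)=\sg\big(\Phi(t,x_n(t))-n\big),\qquad G_n=e^{\theta f_n},\qquad e_n=(v_n-c_n)^2+\beta\dot v_n^2+\alpha,$$
$$Q_n=\int_{S(c_n,y_n,Z_n)}^{h_n}\big(V(k,y_n,Z_n)-c_n\big)\,dk,\qquad \Sigma_n=2Q_n+\sigma_n+\alpha b(y_n).$$
By {\bf(H5)}, the functions $D_n$, $e_n$ and $\Sigma_n$ are uniformly bounded.

\begin{prop}[Passing from a vehicle to its follower]\label{step}
There is a constant $C_1$, independent of $\theta$, $\eps$, $\psi$ and $n$, such that for a.e.\ $t$,
\begin{equation}\label{onestep}
G_ne_n+\frac d{dt}\big(G_{n-1}\Sigma_n\big)\le G_{n-1}R_n,
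\end{equation}
where
$$R_n=e_{n-1}+\big(\Gamma(Z_n)-\beta\big)\dot v_{n-1}^2+\sg\theta\,\Lambda(v_{n-1},y_{n-1},Z_n)+C_1\theta^2 .$$
\end{prop}

The point is that $R_n$ involves vehicle $n$ only through its type, and not through its trajectory.

\begin{proof}
{\bf Step 1: change of reference speed.} We can write $Q_n=P_n-c_nh_n+\Theta(y_n,Z_n)$, where $\Theta$ is uniformly Lipschitz in $y$. Hence $\dot Q_n=\dot P_n-c_n\dot h_n+O(1/W)$. On the other hand,
$$(v_n-c_n)^2-(v_{n-1}-c_n)^2=v_n^2-v_{n-1}^2+2c_n\dot h_n .$$
Since $|y_n-y_{n-1}|+|\dot y_n|\le C/W\le C\theta^2$, inequality \eqref{diss} becomes
\begin{equation}\label{S1}
e_n+\dot\Sigma_n\le e_{n-1}+\big(\Gamma(Z_n)-\beta\big)\dot v_{n-1}^2-\delta D_n^2+C\theta^2 .
\end{equation}

\noindent{\bf Step 2: expansion of the weight.} Let $\rho_n=\rho(y_n)$. We have
$$\Phi(t,x_n)-\Phi(t,x_{n-1})=\rho_nh_n+O(\theta^2),$$
and therefore
$$\frac{G_n}{G_{n-1}}=1+\sg\theta(\rho_nh_n-1)+O(\theta^2),\qquad \frac{\dot G_{n-1}}{G_{n-1}}=\sg\theta(\lambda-\rho_nv_{n-1})+O(\theta^2).$$
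The left-hand side of \eqref{onestep}, divided by $G_{n-1}$, is thus equal to
\begin{equation}\label{S2}
e_n+\dot\Sigma_n+\sg\theta B_n+O(\theta^2),\qquad B_n=(\rho_nh_n-1)e_n+(\lambda-\rho_nv_{n-1})\Sigma_n .
\end{equation}

\noindent{\bf Step 3: reduction to equilibrium.} Let $g_n=h_n-S(w_n,y_n,Z_n)$. Then $g_n\ge0$, and $g_n>0$ only if $w_n=1$. The change of variable $k=S(s,y_n,Z_n)$ gives
$$Q_n=q(w_n,c_n,y_n,Z_n)+(1-c_n)g_n .$$
In $B_n$, we replace $v_n$ and $v_{n-1}$ by $w_n$, and we replace $\dot v_n$ and $\sigma_n$ by $0$. The error is $O(D_n)$, so
$$B_n=\Lambda(w_n,y_n,Z_n)+g_n\Xi(y_n)+O(D_n).$$
Since $\sg\Xi\le0$ and $\Lambda$ is uniformly Lipschitz in $(v,y)$, we obtain
$$\sg\theta B_n\le\sg\theta\,\Lambda(v_{n-1},y_{n-1},Z_n)+C\theta D_n+C\theta^2 .$$
We insert this bound and \eqref{S1} in \eqref{S2}, and we conclude with $C\theta D_n\le\delta D_n^2+C'\theta^2$.
\end{proof}

\subsection{Proof of Theorem \ref{maxp}}

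We choose $\theta\in(0,1)$ such that $C_1\theta\le\kappa_1$. By {\bf(H7)}, $1/W\le\theta^2$ for $\eps$ small. Below, the constants may depend on $\theta$, $\Psi$, $\gamma$ and the rectangles, but not on $\eps$. By \eqref{ueps} and the definition of $\Phi$,
\begin{equation}\label{fn}
\eps f_n(t)=\sg(\Psi-u^\eps)\big(\eps t,\eps x_n(t)\big)+O(\eps W).
\end{equation}
Moreover, \eqref{ueps} and {\bf(H5)} imply that
\begin{equation}\label{lip}
-1/h_0\le u^\eps_x\le-1/K,\qquad 0\le u^\eps_t\le1/h_0 .
\end{equation}
In particular $u^\eps$ is bounded on $\overline\O$ by a deterministic constant. So there is a deterministic integer $N\le C/\eps$ such that no rescaled trajectory with $|n|\ge N$ meets $\overline\O$.

\medskip\noindent{\bf Step 1: a supermartingale inequality.} Let $\chi\in C_c^\infty(\O)$ be nonnegative and equal to $1$ in a neighbourhood of $\overline{\O'}$. We set $\chi_n(t)=\chi(\eps t,\eps x_n(t))$ and
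$$M_n=\int_0^\infty\chi_nG_ne_n\,dt,\qquad m_n=\sup\big\{f_n(t):\ (\eps t,\eps x_n(t))\in\overline\O\setminus\O'\big\},$$
with $\sup\emptyset=-\infty$. Both are $\F_n$-measurable. Multiplying \eqref{onestep} by $\chi_{n-1}$ and integrating by parts, we get
$$M_n\le\int\chi_{n-1}G_{n-1}R_n\,dt+\int\Big(\dot\chi_{n-1}G_{n-1}\Sigma_n+(\chi_n-\chi_{n-1})G_ne_n\Big)dt .$$
The last integrand is bounded by $C\eps G_{n-1}$. It vanishes unless $(\eps t,\eps x_{n-1}(t))$ is within distance $K\eps$ of the support of $D\chi$, and hence belongs to $\overline\O\setminus\O'$ for $\eps$ small. These times lie in an interval of length $C/\eps$, so the last integral is at most $Ce^{\theta m_{n-1}}$.

When $\chi_{n-1}(t)>0$, we have $y_{n-1}(t)\in J$ for $\eps$ small, because $\eps W\to0$. By {\bf(H1)}, the type $Z_n$ is independent of $\F_{n-1}$, which determines the whole trajectory $x_{n-1}$. Using $\E[\Gamma]\le\beta$, Lemma \ref{mult} and Fubini's theorem, we find
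$$\E\Big[\int\chi_{n-1}G_{n-1}R_n\,dt\ \Big|\ \F_{n-1}\Big]\le\int\chi_{n-1}G_{n-1}\big(e_{n-1}-\kappa_1\theta+C_1\theta^2\big)dt\le M_{n-1}.$$
We have proved that
\begin{equation}\label{super}
\E[M_n\mid\F_{n-1}]\le M_{n-1}+Ce^{\theta m_{n-1}} .
\end{equation}

\noindent{\bf Step 2: stopping.} For $k\in\Z$, consider the events
$$A_{n,k}=\{m_j\le k\ \text{ for all }-N\le j<n\}\in\F_{n-1}.$$
They decrease with $n$, and $M_{-N}=0$. By \eqref{super} and induction on $n$,
\begin{equation}\label{stopped}
\E\big[M_n\mathbf 1_{A_{n,k}}\big]\le C\eps^{-1}e^{\theta k}\qquad\text{for }|n|\le N .
\end{equation}

\noindent{\bf Step 3: conclusion.} Suppose that the event in \eqref{MPest} occurs. Let $k$ be the smallest integer such that
$$\eps k\ge\max_{\overline\O\setminus\O'}\sg(\Psi-u^\eps)+\gamma/4 .$$
Then $|k|\le C/\eps$. For $\eps$ small, \eqref{fn} gives $m_j\le k$ for all $j$. Some rescaled trajectory passes within distance $K\eps$ of a maximum point of $\sg(\Psi-u^\eps)$ on $\overline{\O'}$. By \eqref{fn} and \eqref{lip}, there are thus $|n|\le N$ and $t$ such that $f_n(t)\ge k+\gamma/(2\eps)$ and $\chi_n=1$ on $[t,t+1]$. Since $|\dot f_n|\le C$ and $e_n\ge\alpha$, we deduce that
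$$M_n\mathbf 1_{A_{n,k}}\ge C^{-1}e^{\theta k+\theta\gamma/(2\eps)} .$$
There are at most $C\eps^{-2}$ possible pairs $(n,k)$. By \eqref{stopped} and Markov's inequality, the probability in \eqref{MPest} is at most $C\eps^{-3}e^{-\theta\gamma/(2\eps)}$. This proves the theorem. \qed

\section{Convergence result of the rescaled problem}\label{conv}

Let $\mathcal K$ be the set of Lipschitz functions $U$ on $[0,\infty)\times\R$ which satisfy the bounds \eqref{lip} and $U(0,\cdot)=u_0$. It is compact for the local uniform convergence. We call \emph{test} a choice of a strict profile and of $\psi,\O',\O,\gamma$ as in Theorem \ref{maxp}. A function $U$ \emph{fails} the test if
$$\max_{\overline{\O'}}\sg(\Psi-U)>\max_{\overline\O\setminus\O'}\sg(\Psi-U)+\gamma .$$
This is an open condition on $U$. If $\sg(\Psi-U)$ has a strict local maximum in $(0,\infty)\times J^*$, then $U$ fails a test, for suitable $\O'$, $\O$ and $\gamma$.

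\begin{lem}[Identification of the limit]\label{ident}
If $U\in\mathcal K$ fails no test, then $U=u$.
\end{lem}

\begin{proof}
By uniqueness for \eqref{limit}, it suffices to show that $U$ is a viscosity solution. Suppose that it is not. Then there are a sign $\sg$, a test function $\phi$ and a point $(t_0,x_0)$ with $t_0>0$ such that
$$\sg(\phi-U)\le0\ \text{ near }(t_0,x_0),\qquad\text{with equality at }(t_0,x_0),$$
and such that the corresponding viscosity inequality is violated. Here $\sg=+1$ refers to the super-solution property and $\sg=-1$ to the sub-solution property. Let $\lambda=\phi_t(t_0,x_0)$. As $U$ is nondecreasing in time, $\lambda\ge0$.

We will twice use the following fact. A $C^1$ function whose gradient vanishes at a point coincides, near this point, with a function whose gradient is as small as we wish on the whole plane. This is seen by subtracting its value at the point and multiplying by a cutoff function at a small scale.

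\medskip\noindent{\bf Case 1:} $x_0\ne0$. Say $x_0>0$, the other case being identical. With $p=\phi_x(t_0,x_0)$, we have $\sg(\lambda+\oH_R(p))<0$, and $p\le-1/K$ by \eqref{lip}. So $\rho\equiv-p$ and $J=[1,\infty)$ define a strict profile. We can choose $\psi$ such that, near $(t_0,x_0)$,
$$\Psi=\phi-\sg\big((t-t_0)^2+(x-x_0)^2\big).$$
Then $\sg(\Psi-U)$ has a strict local maximum at $(t_0,x_0)$, which is a contradiction.

\medskip
In the remaining cases $x_0=0$. We set $p_L=\phi_x(t_0,0^-)$ and $p_R=\phi_x(t_0,0^+)$, so that $\sg(\lambda+F(p_L,p_R))<0$. We will construct a strict profile with $J=\R$ whose slopes $p_L'=-\rho(-\infty)$ and $p_R'=-\rho(+\infty)$ satisfy
\begin{equation}\label{wedge}
\sg\Big(\phi(t,0)+p_L'x\mathbf 1_{\{x<0\}}+p_R'x\mathbf 1_{\{x>0\}}-U(t,x)\Big)\le-\eta|x|
\end{equation}
near $(t_0,0)$, for some $\eta>0$. This is enough. Indeed, we can choose $\psi$ equal to $\phi(t,0)-\lambda t-\sg(t-t_0)^2$ near $(t_0,0)$, and $\sg(\Psi-U)$ again has a strict local maximum.

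\medskip\noindent{\bf Case 2:} $x_0=0$ and $\sg=+1$. Since $\lambda+\oH_L^+(p_L)<0$ and $\lambda+\oH_R^-(p_R)<0$, there exist $p_L'>p_L$ and $p_R'<p_R$ such that
$$\lambda+\oH_L(p_L')<0,\qquad\lambda+\oH_R(p_R')<0 .$$
These slopes satisfy \eqref{wedge}. Since $\lambda+\oA<0\le\lambda$, the set $\{p:\lambda+\oH(p,y)<0\}$ is, for each $y$, a nonempty interval contained in $(-1/h_0,0)$. Belonging to it is an open condition in $y$. A finite partition of unity therefore gives a smooth selection $-\rho(y)$, equal to $p_L'$ near $-\infty$ and to $p_R'$ near $+\infty$. This is the required profile.

\medskip\noindent{\bf Case 3:} $x_0=0$ and $\sg=-1$. As $\phi$ touches $U$ from above, \eqref{lip} gives $p_L\le-1/K$ and $p_R\ge-1/h_0$. Since $\oH(\cdot,y)$ vanishes at $0$ and at $-1/h_0$, this implies $F(p_L,p_R)\le0$, and so $\lambda>0$. We note that \eqref{wedge} holds as soon as
$$p_L'<p_L\qquad\text{and}\qquad p_R'>\min\{p_R,-1/K\}.$$
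For the second condition, we use that $U(t,x)\le\phi(t,0)-x/K$ for $x>0$ and $t$ near $t_0$. Now fix
$$\rho_+>\max\{1/h_0,-p_L\},\qquad 0<\rho_-<\min\{\lambda,1/K\}.$$
Then $\lambda+\oH(-\rho_\pm,y)>0$ for all $y$. In each of the following three situations, $\rho$ is affine on one interval and constant on both sides of it.

\begin{itemize}
\item Suppose that $\lambda+\oA>0$. There is a nontrivial compact interval of values of $y$ on which $\lambda+\oH(p,y)>0$ for all $p$. We let $\rho$ go from $\rho_+$ to $\rho_-$ on this interval.

\item Suppose that $\lambda+\oH_L^+(p_L)>0$. There is $p_L'<p_L$ such that $\lambda+\oH_L(p)>0$ for all $p\ge p_L'$. We let $\rho$ go from $-p_L'$ to $\rho_-$ on $[-2,-1]$.

\item Suppose that $\lambda+\oH_R^-(p_R)>0$ and $\lambda+\oA\le0$. Then $p_R<0$, since otherwise $\oH_R^-(p_R)=\min\oH_R\le\oA$. There is $p_R'\in(p_R,0)$ such that $\lambda+\oH_R(p)>0$ for all $p\le p_R'$. We let $\rho$ go from $\rho_+$ to $-p_R'$ on $[1,2]$.
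\end{itemize}
One of these situations occurs, and in each of them \eqref{strict} and \eqref{wedge} hold. The lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal K_\gamma$ be the compact set of all $U\in\mathcal K$ such that
$$\sup_{[0,T]\times[-T,T]}|U-u|\ge\gamma .$$
By Lemma \ref{ident}, each element of $\mathcal K_\gamma$ fails a test. Failing is an open condition, so there is a finite family of tests such that each element of $\mathcal K_\gamma$ fails one of them.

For $\eps$ small, any function which satisfies \eqref{lip}, has the deterministic initial value $u^\eps(0,\cdot)$, and is at distance at least $\gamma$ from $u$ on $[0,T]\times[-T,T]$, also fails one of these tests. Otherwise, by Ascoli's theorem and {\bf(H7)}, a sequence of such functions would converge to an element of $\mathcal K_\gamma$ which fails none of them. The event in \eqref{LD} is thus contained in a finite union of events of the form \eqref{MPest}. This proves \eqref{LD}, and the almost sure convergence follows from the Borel-Cantelli lemma.

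It remains to prove \eqref{noosc}. Let $\mathcal E_n=\E\int_0^{T/\eps}(v_n^2+\beta\dot v_n^2)\,dt$, so that $0\le\mathcal E_n\le CT/\eps$. We integrate \eqref{diss} in time and take expectations. Since $Z_n$ is independent of $v_{n-1}$ and $\E[\Gamma]\le\beta$, we get
$$\delta\,\E\int_0^{T/\eps}D_n^2\,dt\le\mathcal E_{n-1}-\mathcal E_n+C+\frac{KT}{\eps W}.$$
Summing over $|n|\le T/\eps$ gives \eqref{noosc}.
\end{proof}

\end{document}
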